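\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{frontmatter}
\title{Termination of the Trojan families and asymmetric resonant periodic orbits in the restricted three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical continuation has indicated since the 1960s that the short-period families of $L_4$ and $L_5$ in the Circular Restricted Three Body Problem form a single family, which crosses the Lyapunov family of $L_3$ at an orbit of large amplitude. We prove that this connection exists for every sufficiently small mass parameter, and that the two families have no other termination. The same holds for the vertical families, where the crossing is a unique non-degenerate pitchfork bifurcation.

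We also prove that for every $n\ge2$ and small mass parameter the exterior $1:n$ resonance contains a family of asymmetric periodic orbits. All estimates are analytic and use only a few values of elementary functions.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Most of what is known about global families of periodic orbits in the Circular Restricted Three Body Problem (CR3BP) comes from numerical continuation. A classical example is the Trojan manifold of Deprit, Henrard, Palmore and Price \cite{DHPP,DH}. They found that the short-period orbits born at $L_4$ grow until they become symmetric with respect to the line of the primaries. At that moment they merge with their mirror images from $L_5$ and with the planar Lyapunov family of $L_3$. The vertical families of the three points are connected in a similar way \cite{Doedel}.

For a small mass parameter $\mu$ these orbits are close to Kepler ellipses in $1:1$ resonance with the primaries. Pousse, Robutel and Vienne \cite{PRV} recovered the planar connection by numerical averaging. It occurs at an eccentricity of about $0.917$, far outside the range of local normal forms. The averaged vertical family was described by Marchal \cite{Marchal}, and Prieur and Robutel \cite{PR} extended it to the averaged problem of two planets.

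Asymmetric periodic orbits are also observed in the exterior $1:n$ resonances. Their study goes back to Message \cite{Message}; see also \cite{Beauge,VKH}. Viswanath \cite{Vis} tabulated eccentricities above which they appear for small $\mu$. These results rest on numerical computations and concern finitely many $n$.

Some global statements of this kind have been proved with computer assistance. Examples are bifurcations of halo orbits \cite{WW} and the connection between the Lagrange triangle and the figure eight \cite{CGHLM}. To our knowledge there is no proof of the planar Trojan connection for any $\mu>0$, or even for the averaged problem.

In this paper we prove it for all sufficiently small $\mu$ (Theorem~\ref{thm:planar}). We also prove the vertical connection (Theorem~\ref{thm:vertical}) and the existence of asymmetric families in all $1:n$ resonances (Theorem~\ref{thm:exterior}). The vertical result is the easiest of the three, since it amounts to the persistence of Marchal's picture.

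After a Lyapunov--Schmidt reduction, the periodic orbits are the zeros of a function of two variables. The reversing symmetry lets us divide out the symmetric branch, as is done for general reversible systems in \cite{WW}. We then enclose the remaining zeros by a curve on which the quotient has a fixed sign. In the planar case this curve runs along the collisions with the small primary and along the rectilinear orbits. The main new step is an inequality which determines the sign for all rectilinear orbits concerned.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:general} contains the reduction and a criterion for a connection. The criterion is applied to the vertical families in Section~\ref{sec:vertical} and to the short-period families in Section~\ref{sec:planar}. Section~\ref{sec:exterior} treats the exterior resonances. Two integral inequalities are proved in \ref{app:A} and \ref{app:B}.

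\section{Preliminaries}\label{sec:prelim}

\subsection{Equations of motion and symmetries}

We use rotating coordinates $x=(z,h)\in\mathbb C\times\mathbb R$, with the mass $1-\mu$ at the origin and the mass $\mu$ at $x_P=(1,0)$. Put $Jx=(iz,0)$. Up to a total derivative, the Lagrangian of the CR3BP is
\begin{equation}\label{eq:L}
L=\frac12|\dot x+Jx|^2+\frac1{|x|}+\mu\left(\frac1{|x-x_P|}-\re z-\frac1{|x|}\right).
\end{equation}
The system has a symmetry $S$ and a reversing symmetry $\rho$, given by
\[
(Sx)(t)=(z(t),-h(t)),\qquad (\rho x)(t)=(\bar z(-t),h(-t)).
\]
By a periodic orbit we mean a collision-free periodic solution, taken modulo time shifts, together with a period $T$. Two orbits are close if their periods are close and the loops rescaled to period $2\pi$ are close in $H^1$. An orbit is \emph{symmetric} if $\rho$ maps it to itself, and \emph{asymmetric} otherwise. The mean over a period is denoted by $\av{\cdot}$.

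We work in one of two classes of loops. The \emph{planar class} is defined by $h\equiv0$. The \emph{vertical class} is defined by $x(t+T/2)=Sx(t)$.

We recall some classical facts for small $\mu>0$ \cite{MH,Sz}. At $L_{4,5}$ the planar frequencies satisfy $0<\omega_l<\omega_s<1$ and the vertical frequency is $1$. At $L_3$ there is one planar frequency $\omega_p$ and a vertical frequency $\omega_v<\omega_p$. As $\mu\to0$ we have $\omega_l\to0$ and $\omega_s,\omega_p,\omega_v\to1$. The Lyapunov centre theorem therefore applies to $\omega_s$ and $\omega_p$ in the planar problem, and to the vertical frequencies in the spatial problem. In each case it gives a locally unique family of small periodic orbits whose periods tend to the linear period. The families belonging to $\omega_s$ are the \emph{short-period families}.

\begin{definition}\label{def:conn}
Fix one of the two classes, and consider in it the above Lyapunov families of $L_3$, $L_4$ and $L_5$. We say that these families are \emph{connected} if the following holds.
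\begin{enumerate}
\item The family of $L_3$ extends to an analytic curve $\Lambda_3$ of symmetric orbits.
\item There is an injective continuous path $\gamma(s)$, $s\in[-1,1]$, of periodic orbits with $\gamma(-1)=L_4$, $\gamma(1)=L_5$ and $\gamma(-s)=\rho\gamma(s)$. Near its ends it follows the families of $L_4$ and $L_5$.
\item The orbit $\gamma(s)$ is nonconstant for $|s|<1$ and asymmetric for $s\ne0$, and $\gamma(0)\in\Lambda_3$.
\item Among the nonconstant asymmetric orbits of the class, the connected component containing the family of $L_4$ has compact closure. Its only limit points outside itself are $L_4$ and finitely many orbits of $\Lambda_3$.
\end{enumerate}
\end{definition}

The last condition excludes every other termination, such as a collision or an unbounded period.

\subsection{Generating orbits}

We use two kinds of periodic solutions $m_{\theta,p}$ of the problem with $\mu=0$. They depend on an angle $\theta$ and an amplitude $p\in[0,1)$.

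In the planar class, fix an integer $n\ge1$ and put $a=n^{2/3}$, $e=\sqrt p$. Define
\begin{equation}\label{eq:mP}
\begin{gathered}
m_{\theta,p}(t)=\big(e^{i(\theta-t)}w(t),0\big),\\
w=a\big(\cos E-e+i\sqrt{1-e^2}\sin E\big),\qquad t=n(E-e\sin E).
\end{gathered}
\end{equation}
This orbit has period $2\pi n$ and angular momentum $G=\sqrt{a(1-p)}$.

In the vertical class, put $n=a=1$ and
\begin{equation}\label{eq:mV}
m_{\theta,p}(t)=\Big(e^{i\theta}\big(1-p+pe^{-2it}\big),\ 2\sqrt{p(1-p)}\,\sin t\Big).
\end{equation}
This is a circular orbit of inclination $I$, where $p=\sin^2(I/2)$. The vertical component of its angular momentum is $G=1-2p$.

In both cases $G_p\ne0$, and $\rho$ maps $m_{\theta,p}$ to a time shift of $m_{-\theta,p}$. If $m_{\theta,p}=(z,h)$ avoids $x_P$, we set
\begin{equation}\label{eq:R}
R(\theta,p)=\Big\langle\frac1{|m_{\theta,p}-x_P|}-\re z\Big\rangle,\qquad
F_0(\theta,p)=\frac{R_\theta(\theta,p)}{\sin\theta}.
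\end{equation}
The function $R$ is even and $2\pi$-periodic in $\theta$, so $F_0$ is analytic also at $\theta=\pi$. For $n=1$ we have in both classes
\begin{equation}\label{eq:bottom}
F_0(\theta,0)=1-\big(2\sin(\theta/2)\big)^{-3}.
\end{equation}

\section{Bifurcations of resonant periodic orbits}\label{sec:general}

\subsection{The reduced bifurcation function}

The next lemma is Poincar\'e's reduction near a non-degenerate critical manifold of the action; compare \cite{ACE}. We include the proof because we need it up to $p=0$.

\begin{lemma}\label{lem:red}
Let $\Omega\subset(0,\pi]\times[0,1)$ be a compact set on which $m_{\theta,p}$ avoids $x_P$. If $n\ge2$, assume also that $p>0$ on $\Omega$. For small $\mu>0$ there are loops $x(\theta,p,\mu)$ in the given class, with periods $T(\theta,p,\mu)$, which depend continuously on $(\theta,p)\in\Omega$ and analytically for $p>0$. There is also a function $F(\theta,p,\mu)$, analytic near $\Omega\times\{0\}$, such that the following holds.
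\begin{enumerate}
\item $x=m_{\theta,p}+O(\mu)$, $T=2\pi n+O(\mu)$ and $F(\theta,p,0)=F_0(\theta,p)$.
\item The loop $x$ solves the CR3BP if and only if $\theta=\pi$ or $F=0$.
\item The loop $x$ is constant if $p=0$, and has minimal period $T$ if $p>0$. It is symmetric if and only if $\theta=\pi$. Different points of $\Omega$ give different orbits.
\item Suppose that $F$ vanishes at an interior point of $\Omega$. Then all periodic orbits of the class near the corresponding orbit come from nearby zeros of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale the loops to period $2\pi$ and put $\omega=2\pi/T$. By symmetric criticality, the periodic solutions of the class are the critical points of
\[
\mathcal A(x;\omega,\mu)=\av{L(x,\omega x')}
\]
on the collision-free $H^1$ loops of that class. This functional is analytic and its Hessian is Fredholm. It is invariant under time shifts and under $\rho$.

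For $\mu=0$ and $\omega=1/n$, the time shifts of the loops $m_{\theta,p}$ form a three-dimensional analytic manifold $M$ of critical points. If $\phi$ is the shift, then $\theta$ and $\xi=\sqrt p\,e^{i\phi}$ are coordinates on $M$. For $n=1$ they are regular at $\xi=0$. This is seen directly in \eqref{eq:mV}, and in \eqref{eq:mP} it is the regularity of the mean longitude and the eccentricity vector.

The kernel of the Hessian is $TM$. Indeed, the period of a Kepler ellipse depends only on its energy, with non-zero derivative. The $2\pi n$-periodic solutions of the variational equation are therefore exactly the variations through ellipses of the same energy. In the planar class they form $TM$. In the vertical class we must keep only those which are $\pi$-antiperiodic in the inertial frame. These are the variations through circles of radius one, which again form $TM$.

Take a compact invariant neighbourhood in $M$ of the loops given by $\Omega$ and their mirror images. Over it, solve the normal component of $\nabla\mathcal A=0$ by the implicit function theorem. The solution is analytic, equivariant and of size $O(|\mu|+|\omega-1/n|)$. Substituting it into $\mathcal A$ gives an invariant function $f$ on this part of $M$. Its critical points correspond to all nearby periodic solutions.

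For $\mu=0$ and $\omega=1/n$, the function $f$ is a constant $f_0$. A Kepler ellipse satisfies $\av{|x|^{-1}}=\av{|\dot x+Jx|^2}=1/a$, so at these parameter values
\[
f_\mu=R-1/a,\qquad f_\omega=n\av{\dot x\cdot(\dot x+Jx)}=n(1/a-G).
\]
Put $\omega=1/n+\mu\nu$. Then $\Psi=(f-f_0)/\mu$ is analytic and
\[
\Psi|_{\mu=0}=R-1/a+n\nu(1/a-G).
\]
By invariance, $\Psi$ is an analytic function of $\theta$ and $p=|\xi|^2$, and it is even in $\theta$.

Since $G_p\neq0$, the equation $\Psi_p=0$ has a locally unique analytic solution $\nu(\theta,p,\mu)$, which is even in $\theta$. This defines $T$ and $x$. The remaining equation is $\Psi_\theta=0$. After we substitute $\nu$, its left side is odd and $2\pi$-periodic in $\theta$. It therefore equals $\sin\theta\cdot F$ with $F$ analytic. At $p=0$ the derivative in $\xi$ vanishes automatically. This proves statements 1, 2 and 4.

Statement 3 holds for the loops $m_{\theta,p}$. It carries over to $x$ because the projection onto $M$ is equivariant.
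\end{proof}

\subsection{A criterion for a connection}

Let $n=1$. Consider a region
\[
\Omega=\{(\theta,p):0\le p\le p_1,\ \vartheta(p)\le\theta\le\pi\},
\]
where $0<p_1<1$ and $\vartheta\colon[0,p_1]\to(0,\pi)$ is continuous. We make two assumptions.
\begin{itemize}
\item[\textbf{C1:}] The orbits $m_{\theta,p}$ with $(\theta,p)\in\Omega$ avoid $x_P$.
\item[\textbf{C2:}] $F_0<0$ on the sides $\theta=\vartheta(p)$ and $p=p_1$ of $\Omega$.
\end{itemize}

\begin{theorem}\label{thm:crit}
If \textbf{C1} and \textbf{C2} hold, then for all sufficiently small $\mu>0$ the Lyapunov families of the given class are connected.
\end{theorem}

\begin{proof}
Fix a small $\mu>0$ and let $Z$ be the zero set of $F(\cdot,\cdot,\mu)$ in $\Omega$. By \textbf{C2}, $F<0$ on two sides of $\Omega$. By \eqref{eq:bottom}, on the side $p=0$ it has exactly one zero $\theta_4=\pi/3+O(\mu)$, and this zero is simple. Near $(\theta_4,0)$ the set $Z$ is therefore an analytic graph over $p$. On the side $\theta=\pi$ the function $F$ is analytic and non-zero at both ends, so it has finitely many zeros there.

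The points $(\theta_4,0)$ and $(\pi,0)$ give equilibria close to $e^{i\pi/3}$ and $-1$. These are $L_4$ and $L_3$. Let $p\to0$ along the graph or along $\theta=\pi$. The deviation of $x$ from the equilibrium, divided by $\sqrt p$, tends to a nonconstant solution of the linearized system with period close to $2\pi$. In the vertical class this solution has a non-zero vertical component. By local uniqueness, the two curves are the Lyapunov families of $L_4$ and $L_3$. We take for $\Lambda_3$ the image of the side $\theta=\pi$.

The set $Z$ is the zero set of a non-zero analytic function. It is therefore a finite graph with analytic edges, possibly with isolated points \cite{BM}. Keep only the edges across which $F$ changes sign. Every interior vertex then has even degree, while $(\theta_4,0)$ has degree one. The component of $(\theta_4,0)$ must contain a second vertex of odd degree, and that vertex lies on $\theta=\pi$.

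Thus $Z$ contains a simple path from $(\theta_4,0)$ which meets $\theta=\pi$ only at its end. The corresponding orbits and their mirror images form the path $\gamma$. It has the required properties by statement 3 of Lemma~\ref{lem:red}.

Finally, consider the orbits given by $Z\cap\{p>0,\ \theta<\pi\}$. Among the nonconstant asymmetric orbits they form an open set by statement 4, and a closed set because $Z$ is compact. They therefore contain the whole component of the family of $L_4$. This gives the last condition of Definition~\ref{def:conn}.
\end{proof}

\section{The vertical families}\label{sec:vertical}

In the vertical class the function $F_0$ is monotone in $\cos\theta$, and we obtain a complete description.

\begin{theorem}\label{thm:vertical}
For all sufficiently small $\mu>0$ the vertical Lyapunov families of $L_3$, $L_4$ and $L_5$ are connected. The path $\gamma$ traces a unique analytic curve, which meets $\Lambda_3$ at a non-degenerate pitchfork bifurcation. As $\mu\to0$, the amplitude of the bifurcation orbit tends to the unique root $p_*\in(0,1)$ of
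\begin{equation}\label{eq:pstar}
\frac2\pi\int_0^{\pi/2}(1-p\cos^2\tau)^{-3/2}\,d\tau=8.
\end{equation}
\end{theorem}

\begin{proof}
Put $c=\cos\theta$ and $D=2(1-p)(1-c)+2p(1-\cos\tau)$. From \eqref{eq:mV} we get
\[
R=\av{D^{-1/2}}-(1-p)c,\qquad F_0=(1-p)\big(1-\av{D^{-3/2}}\big),
\]
where the mean is over $\tau\in[-\pi,\pi]$. There are no collisions for $\theta\in(0,\pi]$ and $p<1$.

For $c=-1$, the mean $\av{D^{-3/2}}$ is one eighth of the left side of \eqref{eq:pstar}. It increases from $1/8$ to infinity, with positive derivative in $p$. Hence $F_0(\pi,\cdot)$ has a single zero $p_*$, and this zero is simple. Moreover,
\[
\partial_cF_0=-3(1-p)^2\av{D^{-5/2}}<0 .
\]
It follows that $F_0<0$ on the line $p=p_1$, for any fixed $p_1\in(p_*,1)$. Since $D\le\theta^2+\tau^2$, we also have $F_0<0$ on $\theta=\vartheta$ for a small constant $\vartheta>0$. Thus Theorem~\ref{thm:crit} applies.

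The function $F$ is even about $\theta=\pi$, so it is analytic in $c$. For small $\mu$ we still have $\partial_cF<0$ on $\Omega$, and $F(\pi,\cdot,\mu)$ has a single simple zero $p_*(\mu)$. The zero set of $F$ is therefore one analytic graph $c=c(p)$ over $[0,p_*(\mu)]$. At the right end $c=-1$ and $c'<0$. Near the crossing the curve thus has the form
\[
p=p_*(\mu)-k(\theta-\pi)^2+O\big((\theta-\pi)^4\big),\qquad k>0. \qedhere
\]
\end{proof}

The root of \eqref{eq:pstar} corresponds to an inclination of about $145.7^\circ$.

\section{The short-period families}\label{sec:planar}

In this section we use \eqref{eq:mP} with $n=1$, and we write $R$ and $F_0$ as functions of $(\theta,e)$. Let $r=1-e\cos E$. Let $\varphi$ be the true anomaly minus the mean anomaly, so that $z=re^{i(\theta+\varphi)}$.

For $e>0$ we have $r=1$ only at $E=\pm\pi/2$. At these points $\varphi=\pm\theta_c(e)$, where
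\[
\theta_c(e)=e+\arcsin e<\pi .
\]
Hence the generating orbits avoid $x_P$ on the set
\[
U=\{(\theta,e):0\le e\le1,\ \theta_c(e)<\theta\le\pi\}.
\]
Writing the mean in \eqref{eq:R} with $dt=r\,dE$ shows that $R$, its $\theta$-derivatives and $F_0$ are continuous on $U$, including $e=1$.

\subsection{The sign near collisions}

\begin{lemma}\label{lem:coll}
In $U$ we have $R_\theta\to-\infty$ as $\theta-\theta_c(e)\to0$, uniformly in $e\in[0,1]$.
\end{lemma}

\begin{proof}
The derivative of $\av{\re z}$ is bounded. Since $\varphi$ is odd in $E$, it is enough to show that
\[
Y=\int_{-\pi}^{\pi}\frac{r^2\sin(\theta-\varphi)}{\Delta^3}\,dE\to+\infty,\qquad
\Delta^2=(r-1)^2+4r\sin^2\frac{\theta-\varphi}2 .
\]
Take a sequence in $U$ with $\theta-\theta_c\to0$ along which $e$ converges. Put $\delta=(\theta-\theta_c)/e\in(0,\infty]$. After passing to a subsequence, there are two cases.

\emph{Suppose that $\delta\to0$.} Put $s=E-\pi/2$. Near $s=0$ we have, uniformly in $e\in(0,1]$,
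\[
(r-1)/e=\sin s,\qquad(\theta-\varphi)/e=\delta-\alpha s+O(s^2),
\]
where $\alpha=\alpha(e)$ extends continuously to $[0,1]$. Hence $\Delta^2/e^2$ is comparable with $\delta^2+s^2$ near $s=0$. Away from $s=0$ it is bounded below, because $\theta_c\ge2e$ and $\theta_c\le1+\pi/2$.

Substitute $s=\delta u$. The integrand of $e^2\delta Y$ is dominated by a multiple of $(1+u^2)^{-1}$. With $\alpha$ now denoting the limit value, we get
\[
e^2\delta\,Y\to\int_{\mathbb R}\frac{(1-\alpha u)\,du}{\big(u^2+(1-\alpha u)^2\big)^{3/2}}=\frac2{\sqrt{1+\alpha^2}}>0 .
\]

\emph{Suppose that $\delta$ is bounded away from zero.} Then $e=O(\theta-\theta_c)\to0$. We have $\varphi=2e\sin E+O(e^2)$ and $\theta_c=2e+O(e^3)$. Therefore $\theta-\varphi$ is positive and comparable with $\theta-\theta_c$ for all $E$, and so is $\Delta$. It follows that $Y$ is at least a positive constant times $(\theta-\theta_c)^{-2}$.
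\end{proof}

\subsection{The connection}

\begin{lemma}\label{lem:rect}
$F_0(\theta,1)<0$ for all $\theta\in(1+\pi/2,\pi]$.
\end{lemma}

The proof is given in \ref{app:A}.

\begin{theorem}\label{thm:planar}
There is $\mu_0>0$ such that for every $\mu\in(0,\mu_0)$ the short-period families of $L_4$ and $L_5$ and the planar Lyapunov family of $L_3$ are connected in the sense of Definition~\ref{def:conn}. All nonconstant orbits of the connection have minimal period $2\pi+O(\mu)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:coll} there is a small $\varepsilon>0$ such that $F_0(\theta_c(e)+\varepsilon,e)<0$ for all $e\in[0,1]$. By Lemma~\ref{lem:rect} and continuity, there is $e_1\in(0,1)$ such that $F_0(\theta,e_1)<0$ for $\theta\in[\theta_c(e_1)+\varepsilon,\pi]$. Thus \textbf{C1} and \textbf{C2} hold with
\[
p_1=e_1^2,\qquad \vartheta(p)=\theta_c(\sqrt p)+\varepsilon .
\]
The assertion follows from Theorem~\ref{thm:crit} and Lemma~\ref{lem:red}.
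\end{proof}

\begin{remark}
The proof does not give a numerical value of $\mu_0$, so it does not decide any particular case such as the Earth--Moon system. Unlike Theorem~\ref{thm:vertical}, it does not show that the path is unique or that the bifurcation is non-degenerate. The computations in \cite{PRV} indicate that both are true.
\end{remark}

\section{Asymmetric orbits in the exterior $1:n$ resonances}\label{sec:exterior}

Let $n\ge2$ and $e_n=1-n^{-2/3}$. For $e=e_n$ the ellipse \eqref{eq:mP} has pericentre distance one. It meets $x_P$ only when $\theta=0$. Let $r=|w|$, let $v$ be the true anomaly, and put $\sigma=v-t$. Then $z=re^{i(\theta+\sigma)}$.

Since $\ddot w=-w/r^3$, two integrations by parts give $\av{z}=\av{z/r^3}$. We may therefore replace $\re z$ in \eqref{eq:R} by $r^{-2}\cos(\theta+\sigma)$. The mean of $|z-1|^{-1}$ over $\theta$ has only a logarithmic singularity at $r=1$, so $R$ is integrable in $\theta$.

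Put $c_k=4^{-k}\binom{2k}{k}$ and expand $|z-1|^{-1}$ in powers of $1/r$. The coefficients of $\cos\theta$ and $\cos2\theta$ in the Fourier series of $R$ are $R_j=\av{w_j(r)\cos j\sigma}$, $j=1,2$, where
\begin{equation}\label{eq:w}
w_1=2\sum_{k\ge0}c_{k+1}c_{k+2}\,r^{-2k-4},\qquad
w_2=2\sum_{k\ge0}c_kc_{k+2}\,r^{-2k-3}.
\end{equation}

\begin{lemma}\label{lem:fourier}
For every $n\ge2$ and $e=e_n$ we have $R_2>R_1$.
\end{lemma}

The proof is given in \ref{app:B}.

\begin{theorem}\label{thm:exterior}
For every $n\ge2$ there is $\mu_n>0$ with the following property. For $\mu\in(0,\mu_n)$ the planar CR3BP has an analytic one-parameter family of asymmetric periodic orbits of minimal period $2\pi n+O(\mu)$. They are $O(\mu)$-close to direct Kepler ellipses which have semi-major axis $n^{2/3}$ and lie outside the unit circle.
\end{theorem}

\begin{proof}
Let $e=e_n$. The function $\cos\theta-\cos2\theta$ has zero mean on $(0,\pi)$. It is positive on $(0,2\pi/3)$ and negative on $(2\pi/3,\pi)$. If $R$ were non-increasing on $(0,\pi)$, we would get $R_1\ge R_2$, contrary to Lemma~\ref{lem:fourier}. Hence $R_\theta(\theta_2)>0$ for some $\theta_2\in(0,\pi)$.

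By Fatou's lemma, $R\to+\infty$ as $\theta\to0$. So $R_\theta(\theta_1)<0$ for some $\theta_1\in(0,\theta_2)$. Both signs persist for $p$ in a compact interval $K$ slightly below $e_n^2$.

Apply Lemma~\ref{lem:red} on $[\theta_1,\theta_2]\times K$. For small $\mu$ the function $F$ changes sign on every segment $p=\mathrm{const}$. Its zero set is infinite, so it contains an analytic arc. The corresponding orbits are asymmetric because $0<\theta<\pi$.
\end{proof}

\appendix

\section{Rectilinear orbits: proof of Lemma~\ref{lem:rect}}\label{app:A}

For $e=1$ we have $r=1-\cos E$ and $t=E-\sin E$. On $[0,\pi]$ the function $r(t)$ is increasing and concave, with
\[
\dot r^2=2/r-1,\qquad \ddot r=-1/r^2 .
\]
At $t_*=\pi/2-1$ we have $r=\dot r=1$. The function
\[
g=\frac{t\dot r}r=\int_0^1\sqrt{\frac{\lambda(2-r)}{2-\lambda r}}\,d\lambda
\]
is decreasing. We use the following points, defined by their values of $E$. The other entries are rounded.
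\[
\begin{array}{c|ccccc}
 & t_1&t_2&t_*&t_3&t_4\\\hline
E&1.1&1.268&\pi/2&1.8&2.32\\
t&0.2088&0.3135&0.5708&0.8262&1.5878\\
r&0.5464&0.7018&1&1.2272&1.6811\\
g&&&0.5708&0.5342&0.4114
\end{array}
\]

Write $\theta=\pi-\psi$ with $0<\psi<t_*$, and put
\[
d=t_*-\psi,\qquad S_\pm=t\pm\psi,\qquad \Delta_\pm^2=1+r^2-2r\cos S_\pm .
\]
Then $2\pi R=P(\psi)+\kappa\cos\psi$, where
\[
P=\int_0^\pi\big(\Delta_-^{-1}+\Delta_+^{-1}\big)\,dt,\qquad
\kappa=-\int_{-\pi}^\pi r\cos t\,dt=2\pi J_1'(1).
\]
The series of the Bessel function gives $J_1'(1)<\frac12-\frac3{16}+\frac5{384}$, so $\kappa<2.05$. Since $2\pi F_0=\kappa-P'/\sin\psi$, it is enough to prove
\begin{equation}\label{eq:goal}
P'(\psi)/\sin\psi\ge2.1 .
\end{equation}
The case $\psi=0$ then follows by continuity.

\medskip\noindent\emph{Step 1: integration by parts.}
Put $N_\pm=r\sin S_\pm+\dot r(\cos S_\pm-r)$. Then
\[
\frac{d}{dt}\Delta_\pm^{-1}=\frac{N_\pm-2r\sin S_\pm}{\Delta_\pm^3},
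\]
and $\Delta_+=\Delta_-$ at $t=0$ and $t=\pi$. Hence
\[
P'=\int_0^\pi\Big(\frac{r\sin S_-}{\Delta_-^3}-\frac{r\sin S_+}{\Delta_+^3}\Big)dt
=\frac12\int_0^\pi\Big(\frac{N_-}{\Delta_-^3}-\frac{N_+}{\Delta_+^3}\Big)dt .
\]
Write $N=N_-$, $y=\Delta_-/\Delta_+$ and $q=r\cos t-\dot r\sin t$. We have
\begin{equation}\label{eq:diff}
\Delta_+^2-\Delta_-^2=4r\sin t\sin\psi,\qquad N_+-N=2q\sin\psi .
\end{equation}
It follows that $P'/\sin\psi=\int_0^\pi\Phi\,dt$, where
\begin{equation}\label{eq:Phi}
\Phi=B\Big(y+\frac1{1+y}\Big)-\frac q{\Delta_+^3},\qquad
B=\frac{2rN\sin t}{\Delta_+^2\Delta_-^3}.
\end{equation}

\medskip\noindent\emph{Step 2: $N$ is positive.}
Differentiation gives
\[
\dot N=\frac{r-1}r\,b,\qquad b=\Big(r+1+\frac1r\Big)\cos S_-+1 .
\]
At $t_*$ we have
\begin{equation}\label{eq:Nstar}
N(t_*)=\sin d+\cos d-1\ge d(1-0.6d)\ge0.657d\ge1.15d^2 .
\end{equation}
For $t\le t_*$ we have $|S_-|\le t_*$, so $b\ge3\cos t_*+1>3.52$. Since $\dot r\le1/r$, integration yields
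\begin{equation}\label{eq:Nin}
N\ge d(1-0.6d)+1.76(1-r)^2,\qquad 0<t\le t_* .
\end{equation}
On $[t_*,\pi]$ the function $b/(r+1+1/r)$ decreases. So $N$ first increases and then possibly decreases to $N(\pi)=2\sin\psi>0$. Thus $N>0$ and $B>0$ on $(0,\pi)$.

We can now rewrite \eqref{eq:Phi} as
\begin{equation}\label{eq:eta}
\Phi=B\Big((1-\eta)y+\frac1{1+y}\Big),\qquad
\eta=\frac{q\,\Delta_-^2}{2rN\sin t}\le\frac{1-g}{t}\cdot\frac{\Delta_-^2}{2N}.
\end{equation}
The inequality follows from $q/(r\sin t)=(t\cot t-g)/t$. We will also use $\Delta_-^2\le(1-r)^2+rS_-^2$.

\medskip\noindent\emph{Step 3: $\Phi\ge0$ on $[t_1,t_3]$.}
It is enough to show that $\eta\le1$.

Let $t\in[t_1,t_*]$. Since $t_*-t\le1-r$, we have $S_-^2\le d^2+(1-r)^2$. By \eqref{eq:Nstar} and \eqref{eq:Nin},
\[
\Delta_-^2\le(1+r)(1-r)^2+rd^2\le\frac{1+r}{1.76}\,N .
\]
Here $1-g<0.43$, so $\eta\le0.123(1+r)/t$. This bound decreases in $t$ and is less than $0.92$ at $t_1$.

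Let $t=t_*+u\in[t_*,t_3]$. Then $b>3.03$, $r<1.228$ and $0.88u\le r-1\le u$. Hence $N\ge0.657d+1.08u^2$, and
\[
\Delta_-^2\le u^2+1.23(d+u)^2\le1.34d+2.23u^2\le2.1N .
\]
Here $1-g<0.47$, so $\eta<0.87$.

\medskip\noindent\emph{Step 4: the two ends.}
Outside $[t_1,t_3]$ we use $\Phi\ge-q/\Delta_+^3$. On $[0,t_1]$ we have $q\le0.43r$ and $\Delta_+\ge1-r$. Therefore
\begin{align*}
\int_0^{t_1}\Phi\,dt&\ge-0.43\int_0^{1.1}\frac{(1-\cos E)^2}{\cos^3E}\,dE\\
&=-0.43\Big[\tfrac12\sec E\tan E-2\tan E+\tfrac32\log(\sec E+\tan E)\Big]_0^{1.1}>-0.17 .
\end{align*}
On $[t_3,\pi/2]$ we have $g>0.41$ and $t\cot t<0.77$, so $q\le\frac12r\cos t$. There also $\Delta_+^2\ge1+r^2-2r\cos t\ge r^2\sin^2t$. On $[\pi/2,\pi]$ we have $q\le0$. Hence
\[
\int_{t_3}^\pi\Phi\,dt\ge-\frac{\cot^2t_3}{4r(t_3)^2}>-0.15 .
\]

\medskip\noindent\emph{Step 5: the main contribution.}
Let $t=t_*-sd$ with $0\le s\le0.45$. Then $t\ge(1-s)t_*>t_2$. By concavity,
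\[
sd\le1-r\le1.16sd,\qquad r>0.7,\qquad\sin t\ge0.54(1-s).
\]
It follows that
\[
\Delta_-^2\le d^2Q(s),\qquad Q(s)=1.35s^2+(1-s)^2 ,
\]
and on this interval $Q\le1$ and $Q\le1.05(1-s)$. From \eqref{eq:Nin} and $d<t_*$ we get
\[
N\ge d\big(1-(0.6-1.76s^2)d\big)\ge d(0.657+s^2).
\]
Thus \eqref{eq:eta} gives $\eta\le0.215\cdot1.05/0.657<0.35$, and
\[
(1-\eta)y+\frac1{1+y}\ge2\sqrt{0.65}-0.65>0.96 .
\]
By \eqref{eq:diff},
\[
\frac{d\,\Delta_+^2}{r\sin t}\le d^3\,\frac{1.93s^2+(1-s)^2}{0.54(1-s)}+4d\psi\le2.34d^3-4d^2+4t_*d .
\]
The last polynomial is increasing, because its derivative has discriminant $64-112.32\,t_*<0$. It is therefore at most $2.34t_*^3<0.436$.

A primitive of $Q^{-3/2}$ is $(2.35s-1)/(1.35\sqrt Q)$, which gives $\int_0^{0.45}Q^{-3/2}ds>0.796$. Combining these bounds, we obtain
\begin{align*}
\int_{t_*-0.45d}^{t_*}\Phi\,dt&\ge\frac{2\cdot0.96}{0.436}\int_0^{0.45}\frac{0.657+s^2}{Q^{3/2}}\,ds\\
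&>4.4\,(0.657\cdot0.796+0.03)>2.43 .
\end{align*}
Steps 3--5 give $P'/\sin\psi>2.43-0.17-0.15=2.11$. This proves \eqref{eq:goal}. \qed

\section{Fourier coefficients: proof of Lemma~\ref{lem:fourier}}\label{app:B}

We must show that
\[
\mathcal D=\int_0^{\pi n}\big(w_2\cos2\sigma-w_1\cos\sigma\big)\,dt>0 .
\]
On this interval $r$ increases from $1$. We have $G^2=1+e$ and $\dot\sigma=G/r^2-1$. So $\sigma$ is concave in $t$, with $\sigma(0)=0$ and $\sigma(\pi n)\le-\pi$.

\medskip\noindent\emph{Step 1: the weights.}
Put $u=1/r$. The sequence $c_k$ decreases, so \eqref{eq:w} gives
\begin{equation}\label{eq:wb}
\tfrac34u^3\le w_2\le\frac{3u^3}{4\sqrt{1-u^2}},\qquad
w_1\le\tfrac38u^4+\frac{15u^6}{64(1-u^2)} .
\end{equation}
The series of $w_2-w_1$ alternates with decreasing terms. For $r\le1.5$ we therefore have
\begin{equation}\label{eq:wd}
r^3(w_2-w_1)\ge\tfrac34-\tfrac38u+\tfrac5{16}u^2-\tfrac{15}{64}u^3\ge0.453+0.34(1-u).
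\end{equation}
The second inequality holds because the cubic is concave on $[2/3,1]$.

\medskip\noindent\emph{Step 2: the phase.}
Put $H=e(1+r)-(r-1)$. Then
\[
\frac{dt}{dr}=\frac r{\sqrt{(r-1)H}},\qquad
\frac{d\sigma}{dr}=\frac{G-r^2}{r\sqrt{(r-1)H}},
\]
and
\[
\frac{\partial}{\partial e}\frac{G-r^2}{\sqrt H}=\frac{(1+r)(Gr^2-1)-(r-1)}{2GH^{3/2}}>0 .
\]
At fixed $r$, therefore, $\sigma$ increases with $e$ and $dt/dr$ decreases with $e$.

Comparison with the parabola $e=1$ gives, for $\lambda=\sqrt{r-1}$,
\begin{equation}\label{eq:sup}
\sigma\le2\arctan\lambda-\sqrt2\,(\lambda+\lambda^3/3)\le\min(0.586\lambda,\ 0.167).
\end{equation}
Kepler's equation with $n=2$ gives the following lower bounds, which thus hold for all $n\ge2$.
\[
\begin{array}{c|ccccc}
r&1.2&1.4&1.5&1.63&1.74\\\hline
\sigma>&0.03&-0.163&-0.3041&-0.54&-0.78
\end{array}
\]
In the same way, the case $n=4$ gives $\sigma>-0.72$ at $r=2$ for all $n\ge4$.

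\medskip\noindent\emph{Step 3: the part $r\le1.5$.}
By \eqref{eq:wb} and \eqref{eq:wd},
\[
r^3(w_2\cos2\sigma-w_1\cos\sigma)\ge0.453+0.34(1-u)-\ell,\qquad
\ell=\frac{1.5\sigma^2}{\sqrt{1-u^2}} .
\]
If $\sigma\ge0$, then \eqref{eq:sup} and $\sqrt{1-u^2}\ge\sqrt2\lambda/r$ give $\ell\le0.104r\le0.104+0.156(1-u)$. If $\sigma<0$, then $r>1.2$. The table gives $\ell<0.08$ for $r\le1.4$ and $\ell<0.202$ for $1.4\le r\le1.5$. In every case the right side exceeds $0.34$.

This part of $\mathcal D$ is therefore at least
\[
0.34\int_{r\le1.5}\frac{dt}{r^3}=0.34\,\frac{v_1+e\sin v_1}{(1+e)^{3/2}},\qquad
\cos v_1=\frac{2e-1}{3e}.
\]
By Step 2 the expression decreases with $e$. It exceeds $0.374$ at $e=0.52$, which covers $n=2,3$. It exceeds $0.261$ at $e=1$, which covers all $n$.

\medskip\noindent\emph{Step 4: the part $r\ge1.5$.}
Here \eqref{eq:wb} gives $w_1\le w_2/2$. Also $\cos2\sigma\ge\frac12\cos\sigma$ for $|\sigma|\le0.55$. So the integrand is non-negative until $\sigma=-0.55$.

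After that time we use $s=-\sigma$ as the variable. The new weights
\[
W_j=\frac{w_j}{1-G/r^2},\qquad j=1,2,
\]
are positive and decreasing. We have $r>1.63$ at $s=0.55$. At $s=\pi/4$ we have $r>r_0$, where $r_0=1.74$ for $n=2,3$ and $r_0=2$ for $n\ge4$. The second mean value theorem gives
\[
\int_{s\ge0.55}W_1\cos s\,ds\le(1-\sin0.55)\,W_1|_{r=1.63}.
\]
Since $\cos2s\ge0$ on $[0.55,\pi/4]$, it also gives
\[
\int_{s\ge0.55}W_2\cos2s\,ds\ge-W_2|_{r=r_0}.
\]
We evaluate these bounds with \eqref{eq:wb}, using $G<1.233$ for $n=2,3$ and $G<\sqrt2$ for $n\ge4$. Together with Step 3 this yields
\begin{align*}
\mathcal D&>0.374-0.066-0.294>0\qquad(n=2,3),\\
\mathcal D&>0.261-0.075-0.168>0\qquad(n\ge4).
\end{align*}
This proves the lemma. \qed

\end{document}
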